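\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Definable $\cC^m$ solutions of linear equations]
{Definable $\cC^m$ solutions of linear equations\\ by {\L}ojasiewicz's inequality}
\author{Claude}
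\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(x)$ be a matrix of semialgebraic functions on $\IR^n$. Bierstone, Campesato
and Milman proved that for every $m$ there is an $r$ such that, whenever $F$ is
semialgebraic and $A(x)G(x)=F(x)$ has a $\cC^r$ solution, it has a semialgebraic
$\cC^m$ solution. They obtained the same result for expansions of the real field by
restricted quasianalytic functions.

We give a short proof, based on Taylor's formula and {\L}ojasiewicz's inequality.
It uses no resolution of singularities, formal division or Whitney extension
theorem, and it is valid in every polynomially bounded $o$-minimal structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
We are concerned with two questions about differentiable functions that are
semialgebraic or, more generally, definable in an $o$-minimal structure.

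\medskip\noindent
\emph{The definable extension problem.} A definable function on a subset of $\IR^n$
is known to have a $\cC^m$ extension to $\IR^n$. Can the extension be chosen
definable?

\medskip\noindent
\emph{The definable problem for linear equations.} A system $A(x)G(x)=F(x)$ on
$\IR^n$, with $A$ and $F$ definable, is known to have a $\cC^m$ solution $G$. Can
the solution be chosen definable?

\medskip
The first question is due to Bierstone and Milman, and the second to Fefferman and
Koll\'ar \cite{FK13}. Criteria for the existence of a $\cC^m$ extension or solution,
without regard to definability, are given in \cite{Fef06} and \cite{FL14}.
Aschenbrenner and Thamrongthanyalak \cite{AT19} settled the first question for
$m=1$ and the second for $m=0$, and Parusi\'nski and Rainer \cite{PR} proved
H\"older analogues of these results. For arbitrary $m$, there are positive answers
for semialgebraic data in the plane, by Fefferman and Luli \cite{FL22}, and on
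curves, by Bierstone and Campesato \cite{BC26}. As far as we know, both questions
are open in general.

Bierstone, Campesato and Milman \cite{BCM21} answered both questions in all
dimensions, at the price of a loss of derivatives. The purpose of this article is
to give an elementary proof of their theorem.

We fix a \emph{polynomially bounded} $o$-minimal expansion of the real field, and
``definable'' refers to this structure. Thus every definable function
$\mu:[1,\infty)\to\IR$ is $O(t^L)$ as $t\to\infty$, for some $L$. The semialgebraic
sets form such a structure, and so do the expansions by restricted quasianalytic
functions considered in \cite{BCM21}; see \cite{RSW03}. Functions of class $\cC^m$
are not required to be bounded.

\begin{thm}\label{thm:main}
Let $A$ be a $p\times q$ matrix of definable functions on $\IR^n$. To each $m\in\IN$
there corresponds $r(m)\in\IN$, depending only on $A$ and $m$, such that the
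following holds for every definable $F:\IR^n\to\IR^p$. If
\[
A(x)G(x)=F(x),\qquad x\in\IR^n,
\]
has a $\cC^{r(m)}$ solution $G:\IR^n\to\IR^q$, then it has a definable $\cC^m$
solution.
\end{thm}

We will prove the more general version that allows composition with a mapping.

\begin{thm}\label{thm:comp}
Let $E$ be a definable set, $\vp:E\to\IR^n$ a definable mapping, and $A$ a
$p\times q$ matrix of definable functions on $E$. To each $m\in\IN$ there
corresponds $r(m)\in\IN$, depending only on $A$, $\vp$ and $m$, such that the
following holds for every definable $f:E\to\IR^p$. If
\begin{equation}\label{eq:comp}
A(x)G(\vp(x))=f(x),\qquad x\in E,
\end{equation}
has a $\cC^{r(m)}$ solution $G:\IR^n\to\IR^q$, then it has a definable $\cC^m$
solution.
\end{thm}

\begin{cor}\label{cor:ext}
Given a definable set $X\subset\IR^n$ and $m\in\IN$, there is $r(m)\in\IN$ such that
every definable function on $X$ with a $\cC^{r(m)}$ extension to $\IR^n$ has a
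definable $\cC^m$ extension.
\end{cor}

\begin{rmk}\label{rmk:compare}
These three statements contain Theorem 1.3, Theorem 1.4 and Corollary 1.7 of
\cite{BCM21}, respectively. There, the first and the third are proved for
semialgebraic data and for the quasianalytic structures mentioned above. The second
is proved when $E$ is a $\cC^\infty$ manifold, $A$ and $\vp$ are $\cC^\infty$, and
$\vp$ is proper. Two further results of \cite{BCM21} about $\cC^\infty$ data are not
treated here: the criterion in terms of formal solutions (Theorem 5.1), and the
linear bound on $r(m)$ when $\vp$ is the identity (Theorem 6.1).
\end{rmk}

\begin{notation}\label{notation}
For a closed set $Z\subset\IR^n$, put $\de_Z(x):=\min\{1,\dist(x,Z)\}$, with
$\de_\emptyset:=1$. This function is $1$-Lipschitz. We write $u\lesssim w$ on a set
$D$ if, for every bounded subset of $D$, there is a constant $C$ such that
$u\le Cw$ on that subset. The constant may depend on all the functions in question.
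\end{notation}

Everything follows from the next proposition, which produces a definable solution
up to an error that is small near a given set $Z$.

\begin{prop}\label{prop:ind}
Let $\Pi(x)$, $x\in\IR^n$, be a definable family of orthogonal projections of
$\IR^q$. Let $Z\subset\IR^n$ be closed and definable, and let $k\geq1$ be an
integer. Then there is an integer $r=r(\Pi,Z,k)\ge k$ with the following property.
For every $G\in\cC^r(\IR^n,\IR^q)$ such that $\Pi G$ is definable, there is a
definable $g\in\cC^k(\IR^n,\IR^q)$ such that
\[
|\Pi(G-g)|\lesssim\de_Z^{\,k}\quad\text{on }\IR^n.
\]
\end{prop}

No continuity is assumed of $\Pi$. The proof is by induction on $\dim Z$. We first
make the error vanish to high order on a set $Z'\subset Z$ of smaller dimension. At
each point $a$ of the manifold $Z\setminus Z'$, we then take the polynomial $s(a)$
of least norm that solves the remaining equation to order $k$ at $a$. The correction
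is $s(\pi(x))(x-\pi(x))$ multiplied by a cutoff function, where $\pi(x)$ is the
point of $Z$ nearest to $x$.

This scheme of induction, with a canonical representative of a jet modulo
``relations'' on each stratum, is taken from \cite[\S5]{BCM21}, which in turn
follows Bierstone, Milman and Paw{\l}ucki \cite{BMP96}. Orthogonal projection is
used to select solutions in \cite{FK13}. Building a solution from a family of
polynomials along a stratum appears in \cite{FL22} and \cite{BC26}, and cutting off
near a stratum is familiar from \cite{KP14}.

The simplification comes from two points. First, we define relations by an
inequality on the \emph{values} of a polynomial. The data then need not be smooth,
so uniformization and fibre products are unnecessary, and one {\L}ojasiewicz
inequality shows that $s$ is small near $Z'$ (Lemma \ref{lem:small}). Second, we
estimate only the values of the error, so the polynomials $s(a)$ need not form a
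Whitney field. This removes the division algorithm, the diagrams of initial
exponents, the Chevalley-type stabilization and the definable Whitney extension
theorem.

Sections \ref{sec:loj} and \ref{sec:tube} contain three standard lemmas, with
proofs, and Proposition \ref{prop:ind} is proved in Section \ref{sec:main}. Let us
first deduce the other statements from it.

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:comp} and
Corollary \ref{cor:ext}]
Theorem \ref{thm:main} is the case $\vp=\mathrm{id}_{\IR^n}$ of Theorem
\ref{thm:comp}. Corollary \ref{cor:ext} is the case where $\vp$ is the inclusion of
$X$ and $A=(1)$. To prove Theorem \ref{thm:comp}, set
\[
V(y):=\{\xi\in\IR^q:\ A(x)\xi=0\text{ for all }x\in\vp^{-1}(y)\},\qquad y\in\IR^n.
\]
Let $\Pi(y)$ be the orthogonal projection onto $V(y)^\perp$, and put
$r(m):=r(\Pi,\IR^n,m+1)$. If $G$ is a $\cC^{r(m)}$ solution of \eqref{eq:comp}, then
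\[
G(y)+V(y)=\{\xi\in\IR^q:\ A(x)\xi=f(x)\text{ for all }x\in\vp^{-1}(y)\}.
\]
The right-hand side is a definable family of affine spaces, and $\Pi(y)G(y)$ is its
element of least norm. So $\Pi G$ is definable. Since $\de_{\IR^n}=0$, Proposition
\ref{prop:ind} gives a definable $\cC^{m+1}$ function $g$ with $\Pi(G-g)=0$. Then
$g(y)\in G(y)+V(y)$ for all $y$, so $g$ solves \eqref{eq:comp}.
\end{proof}

\section{{\L}ojasiewicz's inequality and flat functions}\label{sec:loj}

\begin{notation}
Given $k\geq 1$, the Taylor polynomial of order $k$ of a function $H$ at $a$ is
written $T_aH(v):=\sum_{|\al|\le k}\p^\al H(a)v^\al/\al!$. If $H$ is $\cC^{k+1}$ on
$\IR^n$, then
\begin{equation}\label{eq:taylor}
|H(a+v)-T_aH(v)|\lesssim|v|^{k+1}\quad\text{on }\IR^n\times\IR^n.
\end{equation}
We write $D^{k+1}H$ for the vector of partial derivatives of order $k+1$.
\end{notation}

Polynomial boundedness is used only in the following form of {\L}ojasiewicz's
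inequality (cf.\ \cite[\S2.6]{BCR98}, \cite[\S4]{DM96}).

\begin{lemma}\label{lem:loj}
Let $Y$ be a closed definable set, $w:Y\to[0,\infty)$ a continuous definable
function, and $h$ a locally bounded definable function on $\{w>0\}$. Then
$|h|\lesssim w^{-L}$ on $\{w>0\}$, for every large enough integer $L$.
\end{lemma}

\begin{proof}
For $t\ge1$, let $\mu(t)$ be the supremum of $|h|$ on the compact set
$\{y\in Y: |y|\le t,\ w(y)\ge1/t\}$ (zero if this set is empty). The function $\mu$
is finite, nondecreasing and definable. So for every large $L$ there is $C$ such
that $\mu(t)\le Ct^L$ for all $t\ge1$. Taking $t=1+|y|+1/w(y)$ gives
\[
w(y)^L|h(y)|\le C\big(1+(1+|y|)w(y)\big)^L,
\]
and the right-hand side is bounded on bounded subsets of $Y$.
\end{proof}

The next lemma is the classical Landau--Kolmogorov interpolation argument.

\begin{lemma}\label{lem:flat}
Let $Z'\subset\IR^n$ be closed, $\de:=\de_{Z'}$ and $L\in\IN$. Suppose that
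$u:\IR^n\setminus Z'\to\IR^q$ is $\cC^{k+1}$, and that
\[
|D^{k+1}u|\lesssim\de^{-L},\qquad |u|\lesssim\de^{(k+1)(L+2)}.
\]
Then the extension of $u$ by zero is $\cC^k$ on $\IR^n$.
\end{lemma}

\begin{proof}
Let $x\notin Z'$ and $\ep:=\de(x)^{L+2}/2$. On the closed ball of radius $\ep$ about
$x$, we have $\de(x)/2\le\de\le2\de(x)$. By Taylor's formula,
\[
\sup_{|v|\le1}|T_xu(\ep v)|\lesssim\de(x)^{(k+1)(L+2)}+\ep^{k+1}\de(x)^{-L}
\lesssim\ep^{k+1}\de(x)^{-L}.
\]
All norms on the polynomials of degree $\le k$ are equivalent, so the same bound
holds for the coefficients $\ep^{|\al|}\p^\al u(x)/\al!$. Hence
\[
|\p^\al u(x)|\lesssim\ep\,\de(x)^{-L}\le\de(x)^2,\qquad|\al|\le k.
\]
Each of these derivatives, extended by zero, is therefore continuous and has zero
differential at every point of $Z'$. The assertion follows.
\end{proof}

\section{Tubular neighbourhood of a stratum}\label{sec:tube}
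We use the following basic facts, valid in any $o$-minimal expansion of the real
field and for any integer $l\geq 1$; see \cite[\S4 and Thm.\,C.11]{DM96}.
\begin{enumerate}
\item[(a)] Given finitely many definable mappings on a definable set $Z$, there is a
finite partition of $Z$ into cells, which are locally closed definable $\cC^l$
submanifolds, such that each mapping is $\cC^l$ on each cell.
\item[(b)] If $\Gamma$ is definable and nonempty, then
$\dim(\overline\Gamma\setminus\Gamma)<\dim\Gamma$, where $\dim\emptyset=-\infty$.
\item[(c)] Every closed definable subset of $\IR^n$ is the zero set of a definable
$\cC^l$ function on $\IR^n$.
\end{enumerate}

\begin{lemma}\label{lem:tube}
Let $Z\subset\IR^n$ be closed, definable and nonempty, and let $k\ge1$. Let $Q$ be a
definable mapping on $Z$, and $c\ge0$ a definable function on $Z$. Then there are a
closed definable set $Z'\subset Z$ with $\dim Z'<\dim Z$, an open definable set
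$\Omega$ with $S:=Z\setminus Z'\subset\Omega\subset\IR^n\setminus Z'$, and definable
$\cC^{k+1}$ mappings $\pi:\Omega\to S$ and $\chi:\IR^n\setminus Z'\to[0,1]$, such
that:
\begin{enumerate}
\item $S$ is a $\cC^{k+2}$ submanifold, on which $Q$ and $c$ are $\cC^{k+2}$;
\item $|x-\pi(x)|=\de_Z(x)$ and $\big(1+c(\pi(x))\big)|x-\pi(x)|<1$, for all
$x\in\Omega$;
\item $\chi=1$ near $S$, and the support of $\chi$ in $\IR^n\setminus Z'$ lies in
$\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (a) to $Q$ and $c$, with $l=k+2$. Let $Z'$ be the union of the cells of
dimension $<\dim Z$ and of the frontiers $\overline\Gamma\setminus\Gamma$ of all the
cells $\Gamma$. Then $Z'$ is closed, and $\dim Z'<\dim Z$ by (b). Near any point of
$S$, the set $Z$ coincides with a single cell. This gives (1).

If $x$ is close to $b\in S$, then any nearest point $a\in Z$ to $x$ is close to $b$.
So $a\in S$, and $x-a$ is normal to $S$ at $a$. By the inverse function theorem,
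applied to the $\cC^{k+1}$ mapping $(a,v)\mapsto a+v$ on the normal bundle of $S$,
the point $a=\pi(x)$ is unique and is a $\cC^{k+1}$ function of $x$ near $b$ (cf.\
\cite{Foo84}). Let $\Omega_0$ be the largest open set on which the nearest point
$\pi(x)\in Z$ is unique, lies in $S$, and is $\cC^{k+1}$ in $x$. This set is
definable, contains $S$ and misses $Z'$. Let $\Omega$ be the open subset of
$\Omega_0$ defined by the inequality in (2). Then $S\subset\Omega$ and (2) holds.

By (c), there are definable $\cC^{k+1}$ functions $\theta_0$ and $\theta_1$ with
zero sets $Z$ and $\IR^n\setminus\Omega$, respectively. Their common zero set is
$Z'$. Take a piecewise polynomial $\cC^{k+1}$ function $\eta:\IR\to[0,1]$ equal to
$1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Then
$\chi:=\eta\big(\theta_0^2/(\theta_0^2+\theta_1^2)\big)$ satisfies (3).
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
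It remains to prove Proposition \ref{prop:ind}. The family $\Pi$ is fixed from now
on.

\subsection{Approximate relations}\label{subsec:rel}
Let $k\ge1$. Let $\cP$ be the space of polynomial mappings $\IR^n\to\IR^q$ of degree
$\le k$, with the Euclidean norm $|P|$ of the coefficients.

\begin{defi}
The space of \emph{approximate relations} at $a\in\IR^n$ is
\[
\cR(a):=\big\{P\in\cP:\ \text{for some }C,\ \
|\Pi(a+v)P(v)|\le C|v|^{k+1}\ \text{ for all }|v|<1\big\}.
\]
We denote by $Q(a)$ the orthogonal projection of $\cP$ onto $\cR(a)^\perp$.
\end{defi}

Since $\cR(a)$ is a finite-dimensional vector space, there is a least constant
$c(a)\ge0$ such that
\begin{equation}\label{eq:c}
|\Pi(a+v)P(v)|\le c(a)\,|P|\,|v|^{k+1},\qquad P\in\cR(a),\ |v|<1.
\end{equation}
Both $Q$ and $c$ are definable, and they depend only on $\Pi$ and $k$. For
$H\in\cC^{k+1}(\IR^n,\IR^q)$, set
\[
s_H(a):=Q(a)\,T_aH\in\cP.
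\]

\begin{lemma}\label{lem:def}
If $\Pi H$ is definable, then $s_H$ is definable.
\end{lemma}

\begin{proof}
By \eqref{eq:taylor}, the coset $T_aH+\cR(a)$ consists of those $P\in\cP$ such that,
for some $C$,
\[
|\Pi(a+v)P(v)-(\Pi H)(a+v)|\le C|v|^{k+1}\quad\text{for all }|v|<1.
\]
This is a definable condition on $(a,P)$, and $s_H(a)$ is the element of least norm
of the coset.
\end{proof}

The following lemma is the key estimate. It bounds $s_H$ in terms of the size of
$\Pi H$.

\begin{lemma}\label{lem:small}
Let $Z'\subset Z$ be closed definable subsets of $\IR^n$ such that $Q$ is continuous
on $S:=Z\setminus Z'$, and put $\de:=\de_{Z'}$. Then every large enough integer $L$
has the following property. For all $N\ge k+1$ and all
$H\in\cC^{k+1}(\IR^n,\IR^q)$,
\[
|\Pi H|\lesssim\de^N\ \text{ on }\IR^n\quad\Longrightarrow\quad
|s_H|\lesssim\de^{N/L-1}\ \text{ on }S.
\]
\end{lemma}

\begin{proof}
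Consider the nonnegative definable functions on $Z\times\cP$ given by
\begin{align*}
w(a,P)&:=\de(a)\,|Q(a)P|,\\
\Phi(a,P)&:=\sup_{x:\,|x-a|<1}\big(|\Pi(x)P(x-a)|-|x-a|^{k+1}\big).
\end{align*}
The function $w$ is continuous, because $Q$ is continuous on $S$ and
$w(a,P)\le\de(a)|P|$. If $w(a,P)>0$, then $P\notin\cR(a)$. So there is a point $x$
with $|x-a|<1$ at which the expression in the supremum is positive. Keeping this
$x$ fixed, we see that $\Phi$ has a positive lower bound near $(a,P)$. Thus $1/\Phi$
is locally bounded on $\{w>0\}$. By Lemma \ref{lem:loj}, for every large $L$,
\begin{equation}\label{eq:key}
w^L\lesssim\Phi\quad\text{on }Z\times\cP.
\end{equation}

Now suppose that $|\Pi H|\lesssim\de^N$, and let $a$ range over a bounded subset of
$S$. We have $\de(a+v)\le\de(a)+|v|$ and $N\ge k+1$. So, by \eqref{eq:taylor}, there
are constants $C_0,C_1>0$ such that, for $|v|<1$,
\[
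|\Pi(a+v)\,T_aH(v)|\le|(\Pi H)(a+v)|+C_0|v|^{k+1}
\le C_1\big(\de(a)^N+|v|^{k+1}\big).
\]
This says that $\Phi(a,T_aH/C_1)\le\de(a)^N$. The pairs $(a,T_aH/C_1)$ form a
bounded set, so \eqref{eq:key} gives
$\big(\de(a)|s_H(a)|\big)^L\lesssim\de(a)^N$.
\end{proof}

\subsection{Induction on dimension}\label{subsec:ind}

\begin{proof}[Proof of Proposition \ref{prop:ind}]
We use induction on $\dim Z$, for all $k$ simultaneously. If $Z=\emptyset$, take
$r=k$ and $g=0$. Otherwise, fix $k$, let $Q$ and $c$ be as in \S\ref{subsec:rel},
and take $Z'$, $S$, $\Omega$, $\pi$, $\chi$ from Lemma \ref{lem:tube}. Write
$\de:=\de_{Z'}$. For $x\in\Omega$, we have $|x-\pi(x)|=\de_Z(x)\le\de(x)$. Hence
$\pi$ takes bounded sets to bounded sets, and
\begin{equation}\label{eq:pi}
\de(\pi(x))\le2\de(x),\qquad x\in\Omega.
\end{equation}

\medskip\noindent
\emph{Choice of $r$.} For $H\in\cC^{2k+1}(\IR^n,\IR^q)$, define $u_H$ on
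$\IR^n\setminus Z'$ by
\[
u_H(x):=\chi(x)\cdot s_H(\pi(x))\big(x-\pi(x)\big)\quad\text{if }x\in\Omega,
\qquad u_H(x):=0\quad\text{otherwise}.
\]
Each component of $u_H$ is a finite sum of terms $b(x)\,(\p^\al H_j)(\pi(x))$, with
$|\al|\le k$. The coefficients $b$ are definable $\cC^{k+1}$ functions on
$\IR^n\setminus Z'$, supported in $\Omega$ and independent of $H$. So $u_H$ is
$\cC^{k+1}$. Its derivatives of order $k+1$ are sums of the same form, with
$|\al|\le2k+1$ and with continuous definable coefficients independent of $H$. We
apply Lemma \ref{lem:loj}, with $Y=\IR^n$ and $w=\de$, to these finitely many
coefficients. We also apply it to $(1-\chi)/\de_Z^{\,k}$, taken to be $0$ on $S$,
which is locally bounded on $\IR^n\setminus Z'$ because $\chi=1$ near $S$. This
gives an integer $L\ge1$, independent of $H$, such that
\begin{equation}\label{eq:L}
|D^{k+1}u_H|\lesssim\de^{-L}\quad\text{and}\quad
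1-\chi\lesssim\de_Z^{\,k}\,\de^{-L}\qquad\text{on }\IR^n\setminus Z'.
\end{equation}
We take $L$ large enough that Lemma \ref{lem:small} also holds, and set
\[
N:=L\big((k+1)(L+2)+1\big),\qquad r:=r(\Pi,Z',N),
\]
where $r(\Pi,Z',N)$ is given by the inductive hypothesis. Then
$r\ge N\ge\max\{L,2k+1\}$, and these numbers depend only on $\Pi$, $Z$ and $k$.

\medskip\noindent
\emph{Construction of $g$.} Let $G$ be $\cC^r$, with $\Pi G$ definable. By
induction, there is a definable $\cC^N$ function $g_0$ such that $H:=G-g_0$
satisfies
\begin{equation}\label{eq:H}
|\Pi H|\lesssim\de^N\quad\text{on }\IR^n.
\end{equation}
The function $H$ is $\cC^{2k+1}$, and $\Pi H=\Pi G-\Pi g_0$ is definable. So $u_H$
is definable, by Lemma \ref{lem:def}. By Lemma \ref{lem:small} and \eqref{eq:pi},
\[
|u_H|\lesssim\de^{N/L-1}=\de^{(k+1)(L+2)}.
\]
By \eqref{eq:L} and Lemma \ref{lem:flat}, $u_H$ extends by zero to a $\cC^k$
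function $u$ on $\IR^n$. Therefore $g:=g_0+u$ is definable and $\cC^k$, and
$G-g=H-u$.

\medskip\noindent
\emph{Estimate of the error.} On $Z'$, both $\Pi H$ and $u$ vanish. On
$\IR^n\setminus Z'$, we write
\[
\Pi(H-u)=(1-\chi)\,\Pi H+\Pi(\chi H-u).
\]
By \eqref{eq:L} and \eqref{eq:H}, the first term has norm
$\lesssim\de_Z^{\,k}\de^{N-L}\le\de_Z^{\,k}$. The second term vanishes outside
$\Omega$. At $x\in\Omega$, with $a:=\pi(x)$ and $v:=x-a$, it equals
\[
\chi(x)\,\Pi(x)\big(H(x)-T_aH(v)\big)+\chi(x)\,\Pi(x)P(v),
\qquad\text{where }P:=T_aH-s_H(a).
\]
Here $P$ is the orthogonal projection of $T_aH$ onto $\cR(a)$, so
$|P|\le|T_aH|\lesssim1$. By \eqref{eq:taylor}, \eqref{eq:c} and Lemma
\ref{lem:tube}(2), the second term therefore has norm
\[
\lesssim(1+c(a))\,|v|^{k+1}\le|v|^k=\de_Z(x)^k.
\]
Thus $|\Pi(G-g)|\lesssim\de_Z^{\,k}$ on $\IR^n$, which completes the induction.
\end{proof}

\end{document}
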